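# Three-Term Contiguous Relations and the Number of Parameters in a Basic Hypergeometric Continued Fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compatible systems of three-term contiguous relations with rational coefficients are studied, with no assumption on the form of their solutions. A system whose characteristic roots are branched is shown to depend essentially on at most seven parameters. The bound is attained at the very-well-poised ${}_{10}\phi_9$ level. The branching condition holds for every system that has the Rogers–Ramanujan recurrence as a special or limiting case. Hence no such extension of the associated continuous dual $q$-Hahn, associated Askey–Wilson or ${}_{10}\phi_9$ continued fraction has more than seven essential parameters.

## 1. Introduction.

Three-term contiguous relations have supplied explicit continued fractions since Gauss, and Wilson [20] made them a tool for orthogonal polynomials. Gupta, Ismail and Masson [8] used them to solve the associated continuous dual $q$-Hahn recurrence and eleven of its limits. One level higher is the associated Askey–Wilson recurrence [12], which has six parameters if the degree and the variable are counted. Above it is the recurrence for balanced very-well-poised ${}_{10}\phi_9$ series, which has seven. Masson [14] called the corresponding fraction the last of the hypergeometric continued fractions, and Gupta and Masson [9] observed that it seems to be the most general model of its type. The later elliptic extension of Spiridonov and Zhedanov [18] replaces rational coefficients by theta functions.

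The aim of this paper is to prove that seven is a true upper limit. We work with the relations alone, so the result applies whether their solutions are single series, multiple series or integrals. To our knowledge no bound of this kind was known. Two-term relations are described by the Ore–Sato theorem [16] and allow any number of parameters. Compatible matrix systems with additive shifts have recently been studied as conservative matrix fields [19]. The closest precedent for our method is the work of Pereira and Yuzvinsky [15], who bounded the number of variables in a pencil with three completely reducible fibres by means of the Jacobian of a Gauss map.

In Section 2, we define contiguous systems and their characteristic roots at roots of unity, and state the branching condition.

In Section 3, we attach a rational function to each component of the branch locus. With eight or more variables this function has no poles, and this gives the bound when the component has no continuous symmetry. Section 4 treats the remaining configurations.

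In Section 5, we pass from the characteristic roots back to the relations. The outcome is the main result, Theorem 3: *a branched contiguous system has at most seven essential parameters.*

Section 6 shows that the bound is attained. In Section 7, we show that the branching condition is inherited from special and limiting cases, and indicate what remains open.

## 2. Contiguous systems and characteristic roots.

Let $q$ be an indeterminate and $k$ the algebraic closure of $\mathbb C(q)$. Let $x=(x_1,\dots,x_n)$ and $K=k(x)$. For $u,\ell\in\mathbb Z^n$ write
$$x^\ell=\prod_j x_j^{\ell_j},\qquad \sigma_u\varphi(x)=\varphi(q^ux)=\varphi(q^{u_1}x_1,\dots,q^{u_n}x_n),\qquad \partial_u=\sum_j u_jx_j\frac{\partial}{\partial x_j}.$$
The unit vectors are $e_j$, and $\partial_j=\partial_{e_j}$.

Suppose the functions contiguous to a function $\varphi$, namely the $\sigma_u\varphi$, span a two-dimensional space over $K$. Any three of them then satisfy a linear relation with rational coefficients. If the column $Y$ is a basis, then $\sigma_uY=A_uY$, where
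$$A_{u+v}=\sigma_v(A_u)\,A_v. \tag{2.1}$$
Scalar factors only renormalize the solutions. We therefore call any family $A_u\in PGL_2(K)$ satisfying (2.1) a *contiguous system*. For fixed $u$, the matrices $A_u(q^{Nu}x)$ are the transfer matrices of a recurrence in $N$. Thus the degree is absorbed in the parameters.

Two systems are *equivalent* if they differ by a change of basis $A_u\to\sigma_u(P)A_uP^{-1}$ and an invertible monomial change of variables. The number of *essential parameters* is the least $r$ such that, in some equivalent system, $A_u(x)$ depends only on $u_1,\dots,u_r$ and $x_1,\dots,x_r$.

At each root of unity $\zeta$ choose a branch of the algebraic functions of $q$, that is, an embedding of $k$ in the Puiseux series in $q-\zeta$. "Almost all" will mean all but finitely many. Any finite set of nonzero elements of $k$ consists, for almost all $\zeta$, of power series with nonzero constant term. Hence for almost all $\zeta$ we may put $q=\zeta$ in the $A_{\pm e_j}$, and so in every $A_u$. If $\zeta$ has order $m$, set
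$$\Psi_u=A_{mu}\big|_{q=\zeta}=A_u(\zeta^{(m-1)u}x)\cdots A_u(\zeta^ux)A_u(x)\big|_{q=\zeta}. \tag{2.2}$$
These are the curvatures of the arithmetic theory of $q$-difference equations [3]. By (2.1), $\Psi_{u+v}=\Psi_u\Psi_v$. Let $X_u$ be the ratio of the two characteristic roots of $\Psi_u$, and put
$$\tau_u=X_u+X_u^{-1}=\frac{(\operatorname{tr}\Psi_u)^2}{\det\Psi_u}-2. \tag{2.3}$$

We call the system *branched* if, for some choice of branches, there are infinitely many $\zeta$ at which some $X_u$ is not a rational function of $\sqrt{x_1},\dots,\sqrt{x_n}$. This property is preserved by equivalence.

Fix such a $\zeta$. The ratio in question generates a field $F=\mathbb C(x)(\sqrt\Delta)$, where $\Delta$ is a squarefree Laurent polynomial and not a monomial. Since that ratio is not $\pm1$, all the $\Psi_u$ preserve the same two conjugate eigenlines. We form every $X_u$ with the same ordering of these lines. With a bar for conjugation in $F$, we claim that
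$$X_{u+v}=X_uX_v,\qquad \overline{X_u}=X_u^{-1},\qquad \partial_v\log X_u=\partial_u\log X_v. \tag{2.4}$$

Only the last identity needs proof. It is the known Lagrangian property of curvature (see Kontsevich [13], and Etingof [4] for the $q$-case), and we recall the argument. Let $R_u$ be the $3\times3$ matrix of conjugation by $A_{mu}$ on traceless matrices. Then $\sigma_{mv}(R_u)R_v=\sigma_{mu}(R_v)R_u$. Put $\epsilon=q^m-1$ and $R_u=R_u^0+\epsilon R_u^1+\cdots$. The terms of first order give
$$(\partial_vR_u^0)R_v^0-(\partial_uR_v^0)R_u^0=[R_v^0,R_u^1]-[R_u^0,R_v^1].$$
Write $R^0_u=ED_uE^{-1}$ with $D_u=\operatorname{diag}(X_u,1,X_u^{-1})$, and conjugate by $E^{-1}$. Commutators with diagonal matrices have zero diagonal, so $(\partial_vX_u)X_v=(\partial_uX_v)X_u$. This proves (2.4).

It follows that each $X_u$ either equals $\pm1$ or generates $F$. In the second case
$$\tau_u^2-4=(X_u-\overline{X_u})^2=\Delta\cdot(\text{a nonzero square in }\mathbb C(x)). \tag{2.5}$$

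## 3. The branch locus.

In this section and the next we use only (2.4) and the facts that $\Delta$ is not a monomial and some $X_u$ is not constant. All of these survive the replacement of $X_u$ by $X_u^2$, and in these two sections we make that replacement.

Let $T=(\mathbb C^*)^n$. A *branch component* is an irreducible component of $\Delta=0$ in $T$. A *coset* is a hypersurface $x^\ell=c$ with $\ell$ primitive, and $\ell$ is its *direction*.

### 3.1 Walls.

Let $H$ be a prime divisor in $T$, or in a smooth toric variety containing $T$. Call $H$ *polar* if some $\tau_u$ has a pole along it. Choose a place of $F$ over $H$, and let $\lambda_H(u)$ be the order of $X_u$ there. Then $\lambda_H$ is a nonzero linear form, and $\tau_u$ is regular along $H$ exactly when $\lambda_H(u)=0$.

At the conjugate place the order is $-\lambda_H(u)$, so $H$ splits in $F$. Thus $\Delta$ has even order along $H$, and after that power of a local equation is removed, $\Delta$ restricts to a square on $H$.

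A polar divisor in $T$ will be called a *wall*. There are finitely many walls, and none is a branch component. If $h=0$ is a wall, the polar parts in (2.4) give $\lambda_H(u)\partial_vh=\lambda_H(v)\partial_uh$ on it. Hence *every wall is a coset*, with direction proportional to $\lambda_H$.

Let $Z$ be an irreducible subvariety of codimension two lying in a polar divisor $H$ and in the closure of a branch component $B$. We take its generic point in $T$, or in the open orbit of $H$ if $H$ is a boundary divisor. We say that $B$ is *transversal* to $H$ along $Z$ if its equation, restricted to $H$, has a simple zero on $Z$. Since $\Delta$ restricts to a square, we have:

**(3.1)** *If all branch components through $Z$ are transversal to $H$ along $Z$, then their number is even.*

### 3.2 An invariant of a branch component.

Let $B$ be a branch component with equation $f=0$. The place of $F$ over $B$ is ramified. So $X_u=\pm1$ there before squaring, and $X_u=1$ after. In particular $\tau_u=2$ on $B$.

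In the completion at this place, $\log X_u$ changes sign under conjugation and so has odd order. Let $\rho\ge1$ be the least of these orders. Then
$$\log X_u=f^{(\rho-1)/2}\sqrt\Delta\;h_u,$$
where the $h_u$ lie in the completed local ring of $B$ and do not all vanish on $B$. The leading terms in (2.4) give $h_u\partial_vf=h_v\partial_uf$ on $B$. Thus on $B$, $h_u$ is a fixed nonzero multiple of $\partial_uf$. Since $\tau_u-2=(\log X_u)^2+\cdots$, there is a nonzero rational function $g$ on $B$ with
$$\frac{\tau_u-2}{f^{\rho}}\bigg|_B=g\,(\partial_uf)^2\qquad\text{for all }u\in\mathbb Z^n. \tag{3.2}$$

On $B$ define
$$G=\det\begin{pmatrix}\partial_i\partial_jf&\partial_if\\ \partial_jf&0\end{pmatrix},\qquad \kappa=g^{\,n+1}G^{\,\rho+2}. \tag{3.3}$$
If $f$ is multiplied by a unit $\varphi$, then $G$ is multiplied by $\varphi^{n+1}$ and $g$ by $\varphi^{-\rho-2}$. So $\kappa$ does not depend on the local equation used.

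Assume for the rest of this section that *no subtorus of positive dimension preserves $B$*. Then $G\ne0$. To see this, note that up to a nonzero factor $G$ is the Jacobian of the Gauss map $(\partial_1f:\dots:\partial_nf)$ of $B$ in the coordinates $\log x_j$. The general fibres of a Gauss map are locally affine subspaces [7, Section 2]. If they had positive dimension, their Zariski closures would be translates of subtori lying in $B$. There are only countably many subtori $S$, and each set $\{x:xS\subset B\}$ is Zariski closed. One of these sets would therefore be all of $B$, contrary to our assumption.

Let $u_1,\dots,u_n$ be any basis of $\mathbb C^n$ and put $\gamma_i=\partial_{u_i}f$. Since the Gauss map is dominant, no $\gamma_i$ vanishes identically on $B$. For each $j$ we have
$$G=\text{const}\cdot(\partial_jf)\,\gamma_1\cdots\gamma_n\;\frac{\bigwedge_{i<n}d\log(\gamma_i/\gamma_n)}{\bigwedge_{i\ne j}d\log x_i}. \tag{3.4}$$
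Indeed, a change of basis alters the right side by a constant, and both sides scale in the same way with $f$. If $f=\log x_j-\varphi$, with $\varphi$ a function of the other $\log x_i$, both sides reduce to the Hessian determinant of $\varphi$.

### 3.3 The orders of $\kappa$.

Suppose that $n\ge8$. Take a smooth projective toric variety whose fan refines the normal fan of the Newton polytope of $f$ (see [6]). The closure $\overline B$ then contains no torus orbit.

Let $\nu$ be the order along a prime divisor of the normalization of $\overline B$, and let $Z\subset\overline B$ be its image. As $\dim Z=n-2$, the generic point of $Z$ lies either in $T$ (the *interior case*) or in an orbit of codimension one (the *boundary case*). In the boundary case choose monomial coordinates in which this orbit is $x_1=0$ in $\mathbb C\times(\mathbb C^*)^{n-1}$.

Let $\mathcal O$ be the local ring of the ambient variety along $Z$, with maximal ideal $\mathfrak m$. Take for $f$ a local equation of $\overline B$ in $\mathcal O$. The $\partial_u$ preserve $\mathcal O$, so $\nu(G)\ge0$.

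Let $U\subset\mathbb C^n$ be the common kernel of the $\lambda_H$ for the polar divisors $H\supset Z$, and let $s$ be its codimension. Then $s\le2$. In the interior case this holds because the $\lambda_H$ are conormal to $Z$. In the boundary case the only candidates for $H$ are $x_1=0$ and $\mathbb C^*\times Z$. Put
$$c=\min_j\nu(\partial_jf),\qquad b=\min_{u\in U}\nu(\partial_uf)-c\ \ge 0.$$
Let $\delta$ be the value of $\nu$ on the product of the local equations of the other branch components through $Z$.

For integral $u\in U$, the function $\tau_u-2$ lies in $\mathcal O$. It is divisible by $f^\rho$ and by the equations of the other branch components. Since $U$ is spanned by integral vectors, (3.2) gives
$$\nu(g)\ge\delta-2c-2b. \tag{3.5}$$

Next we estimate the denominator in (3.4). Let $z_1,\dots,z_{n-2}\in\mathcal O$ be algebraically independent on $Z$. In the interior case let $\mu$ be the least value of $\nu$ on $\mathfrak m$, attained at $y$ say. Then $dy\wedge dz_1\wedge\dots\wedge dz_{n-2}$ has order $\mu-1$. In the boundary case put $\mu=0$ and use $d\log x_1$ in place of $dy$. In either case this form is an $\mathcal O$-linear combination of the forms $\bigwedge_{i\ne j}d\log x_i$, so one of those has order at most $\mu-1$.

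The form in the numerator of (3.4) has at most a simple pole. Taking $n-s$ of the $u_i$ in $U$, we find
$$\nu(G)\ge(n+1)c+(n-s)b-\mu. \tag{3.6}$$
Since $\rho\ge1$ and $\nu(G)\ge0$, the estimates (3.5) and (3.6) combine to give
$$\nu(\kappa)\ge(n+1)\nu(g)+3\nu(G)\ge(n+1)(c+\delta)+(n-3s-2)\,b-3\mu. \tag{3.7}$$

If $c+\delta>0$, then $c+\delta\ge\mu$. As $n-3s-2\ge0$, we get $\nu(\kappa)>0$.

If $c=\delta=0$, then $\overline B$ is smooth along $Z$ and is the only branch component through $Z$. We claim that $s\le1$.

* In the interior case $\mu=1$. By (3.1) every wall through $Z$ is tangent to $B$ along $Z$, so there is at most one such wall.
* In the boundary case $\partial_1f\in\mathfrak m$, so some other $\partial_jf$ is a unit. Then $B$ is transversal to $x_1=0$, and by (3.1) that divisor is not polar.

If now $b\ge1$, then (3.7) gives $\nu(\kappa)\ge n-8$ in the interior case and $\nu(\kappa)\ge n-5$ in the boundary case. If $b=0$, then $\nu(g)\ge0$ and $\nu(G)\ge0$. Moreover $\nu(G)>0$ in the boundary case, because the first row of the determinant in (3.3) is divisible by $x_1$.

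Thus $\kappa$ has no poles on a normal projective variety, and is constant. It vanishes along the boundary, which is not empty. Hence $\kappa=0$, although $g\ne0$ and $G\ne0$. This contradiction proves

**Theorem 1.** *If some branch component is preserved by no subtorus of positive dimension, then $n\le7$.*

## 4. Degenerate branch loci.

For a branch component $B$, let $S(B)$ be the largest subtorus preserving it. For a subtorus $S$ and a primitive vector $v$, we write $v\in S$ if $\partial_v$ is tangent to $S$.

If $v\in S(B)$, we may choose coordinates with $v=e_1$ and $B=\mathbb C^*\times B'$. A coset $H$ whose direction satisfies $\ell\cdot v\ne0$ is then a finite unramified cover of $(\mathbb C^*)^{n-1}$. Consequently:

**(4.1)** *Such a coset $H$ meets $B$. Along each component $Z$ of $B\cap H$, $B$ is transversal to $H$, and the $v$-orbits through $Z$ are dense in $B$.*

### 4.1 Poles at the boundary.

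*Let $\dim S(B)$ be minimal among the branch components. If a subtorus $S\subset S(B)$ preserves every wall, then every $\tau_u$ is invariant under $S$.*

Take $v=e_1\in S$ and suppose that $x_1=0$ is polar. By (3.1), $Z=\{0\}\times B'$ lies in the closure of a second branch component $B_2$. The connected group $S(B_2)$ preserves each component of $\overline{B_2}\cap\{x_1=0\}$. So it preserves $Z$, and hence $B$. By minimality $S(B_2)=S(B)$. Then $B_2\supset\mathbb C^*\times B'=B$, which is false.

The same argument applies to $x_1=\infty$. As a function of $x_1$, therefore, $\tau_u$ has no poles and is constant. This proves the assertion.

### 4.2 A local obstruction.

*In the situation of* (4.1), *let $H$ be a wall, and suppose that all branch components through $Z$ are transversal to $H$ along $Z$. Then a second wall contains $Z$.*

Suppose not. The equations $h=x^\ell-c$ of $H$ and $f$ of $B$ generate the maximal ideal of the local ring $\mathcal O$ along $Z$. Here $\partial_vf=0$ and $\partial_vh$ is a unit. Choose an integral $u$ such that $\ell\cdot u=0$ and $\partial_uf$ is a unit. Then
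$$\tau_u-2\in f\mathcal O,\qquad \tau_v-2=a/h^e,$$
where $e\ge1$ and $a\in\mathcal O$ is divisible by $f$ but not by $h$.

Let $\nu$ be the weighted order in which $h$ has weight $1$ and $f$ has weight $\omega>0$. As $\omega$ increases, $\nu(a)$ increases continuously from $0$ to $\infty$. So $\nu(a)=e$ for some $\omega$, which is rational, say $\omega=j/i$ in lowest terms. For this $\omega$ the residue field is $\mathbb C(Z)(\theta)$ with $\theta=f^i/h^j$. The residue of $\tau_v$ is a nonconstant polynomial $p(\theta)$.

On initial forms, $\partial_u$ acts as a nonzero multiple of $\partial/\partial f$. Hence $\nu(\partial_u\tau_v)=-\omega$. In particular $\tau_u$ is not constant, by (2.4). Put $\beta=\nu(\tau_u-2)>0$. Then $\nu(\partial_v\tau_u)\ge\beta-1$. Now (2.4) implies
$$(\partial_u\tau_v)^2(\tau_u^2-4)=(\partial_v\tau_u)^2(\tau_v^2-4).$$
Comparing orders gives $-2\omega+\beta\ge2\beta-2$, and so $\omega<1$.

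Each branch component through $Z$ is transversal to $H$. Since $\omega<1$, its equation has for initial form a multiple of $f$ by an element of $\mathbb C(Z)$. There is an even number of these components, by (3.1). It follows from (2.5) that $p^2-4$ is a square over the algebraic closure of $\mathbb C(Z)$. But $p^2-4=p_1^2$ gives $(p-p_1)(p+p_1)=4$, which forces $p$ to be constant. This contradiction proves the assertion.

### 4.3 Components that are not cosets.

Choose $B$ with $\dim S(B)$ minimal, and suppose that $B$ is not a coset. We show that $S(B)$ preserves every wall.

Otherwise there are $v$, a wall $H$ and a subvariety $Z$ as in (4.1). Since $B$ is not a coset, $Z$ is not a translate of a subtorus, so no second wall contains it. By Section 4.2, some branch component $B_2\supset Z$ is not transversal to $H$ along $Z$. Then (4.1), applied to $B_2$, shows that $S(B_2)$ preserves $H$. So $S(B_2)$ preserves $Z$, and hence $B$. Thus $S(B_2)\subset S(B)$ while $v\notin S(B_2)$, contrary to minimality.

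By Section 4.1 the $\tau_u$ are invariant under $S(B)$. Choose coordinates in which $x_1,\dots,x_r$ are the coordinates of $T/S(B)$. The $X_u$ with $u\in\mathbb Z^r$ lie in the subfield of $F$ annihilated by $\partial_{r+1},\dots,\partial_n$. This subfield is a quadratic extension of $\mathbb C(x_1,\dots,x_r)$, branched along $B/S(B)$, and (2.4) holds in it. Theorem 1 gives $r\le7$.

### 4.4 Arrangements of cosets.

It remains to treat the case in which every branch component is a coset. If there are no walls, Section 4.1 shows that the $\tau_u$ depend on one monomial. If there are walls, we prove that the directions of all walls and branch components span a space of dimension at most three. By Section 4.1, the $\tau_u$ then depend on at most three monomials.

Suppose the span is larger. We can then choose four independent directions, among them one of a wall and one of a branch component. The four cosets have a common point. Consider the directions of all walls and branch components through that point. They are distinct points of a real projective space and span a vector space of dimension $d\ge4$. Colour them red for branch components and blue for walls. By (3.1) and Section 4.2:

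**(4.2)** *Every line through a red point and a blue point contains at least two points of each colour.*

We show that (4.2) is impossible for $d\ge4$. We use Forster's normalization [5]. Scaling arguments of this kind for Sylvester–Gallai problems appear in [2]. Give the points weights $w_p$, equal within each colour, so that each colour has total weight $\frac12$.

Let $V$ be a proper subspace spanned by some of the points. If a blue point outside $V$ is joined to the red points of $V$, each line contains a new red point, and likewise with the colours exchanged. So we can adjoin one point to $V$ in such a way that the number of points of each colour in the span at least doubles. Repeating this gives
$$w(V)\le2^{\dim V-d}<(\dim V)/d. \tag{4.3}$$
The outer inequality then holds for every nonzero proper subspace.

Represent the points by vectors and consider $\Phi(M)=\sum_p w_p\log|Mp|$ on $SL_d(\mathbb R)$. Let $M\to\infty$, with singular values $e^{a_1}\le\dots\le e^{a_d}$. Along a subsequence the flags of right singular vectors converge to a flag $V_1\subset V_2\subset\cdots$. If $p\notin V_{j-1}$, then $\log|Mp|\ge a_j-O(1)$. Using $\sum a_j=0$ and (4.3), we obtain
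$$\Phi(M)\ge\sum_{j<d}(a_{j+1}-a_j)\Big(\frac jd-w(V_j)\Big)-O(1)\longrightarrow\infty .$$
So $\Phi$ has a minimum. At the minimum replace each $p$ by the unit vector $Mp/|Mp|$. Stationarity says that $\sum_p w_p\,pp^{\mathsf T}=I/d$, and hence
$$\sum_{p,p'}w_pw_{p'}\langle p,p'\rangle^2=\frac1d. \tag{4.4}$$

Consider a line with red weight $\alpha>0$ and blue weight $\beta>0$. The sum of $w_p\,pp^{\mathsf T}$ over this line has rank two and trace $\alpha+\beta$. So the pairs on the line contribute at least $(\alpha+\beta)^2/2$ to (4.4). By (4.2), the pairs with $p=p'$ account for at most $(\alpha^2+\beta^2)/2$. The pairs of distinct points therefore contribute at least $\alpha\beta$. The sum of $\alpha\beta$ over all such lines is $\frac14$. Adding the diagonal terms gives $1/d>\frac14$, a contradiction.

Invariance of $\tau_{2u}=\tau_u^2-2$ under a subtorus implies invariance of $\tau_u$. The squaring in Section 3 was therefore harmless, and we have proved

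**Theorem 2.** *If* (2.4) *holds in $\mathbb C(x)(\sqrt\Delta)$ and the squarefree Laurent polynomial $\Delta$ is not a monomial, then all the $\tau_u$ are invariant under a subtorus of codimension at most seven.*

## 5. Removal of a parameter.

Let $(A_u)$ be a branched system with $n\ge8$. We show that it is equivalent to a system in $n-1$ variables.

By (2.1), $\Psi_u(\zeta^wx)$ is conjugate to $\Psi_u(x)$. So $\tau_{e_j}$ is a rational function of $x_1^m,\dots,x_n^m$. By (2.2), its degree in these variables is bounded independently of $\zeta$. The largest subtorus fixing all the $\tau_{e_j}$ is determined by the exponents in their reduced numerators and denominators. Only finitely many subtori can therefore occur.

By Theorem 2 there is thus one primitive vector $v$ such that, for infinitely many of the $\zeta$ at which branching occurs,
$$\partial_v\tau_u=0\quad\text{for all }u,\qquad X_v=\pm1. \tag{5.1}$$
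The second statement follows from the first by (2.4). From now on $\zeta$ ranges over this infinite set. Choose coordinates with $v=e_1$, and put
$$t=x_1,\qquad L=k(x_2,\dots,x_n),\qquad \sigma=\sigma_{2v}.$$

Let $H$ be a place of $L(t)$ over $L$, with local ring $\mathcal O_H$. A *frame* at $H$ is a class $[P]=PGL_2(\mathcal O_H)P$ with $P\in PGL_2(K)$. The frames at $H$ are the vertices of a tree, in which the neighbours of a vertex form the projective line over the residue field [17, Chapter II]. By (2.1), $\mathbb Z^n$ acts on frames by
$$u\cdot(H,[P])=(\sigma_uH,[\sigma_u(P)A_u]),$$
and this action preserves adjacency. We construct a family of frames, one at each place, invariant under $2v$.

### 5.1 The places other than $0$ and $\infty$.

Such a place has an infinite $\sigma$-orbit. Let $\Lambda_H^\pm$ be the frame $2jv\cdot(\sigma^{-j}H,[I])$ for $j\to\pm\infty$. This is the usual comparison of left and right solutions at a finite singularity (see [11]).

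Each $A_u$ lies in $PGL_2(\mathcal O_H)$ for almost all $H$. It follows that these frames are independent of $j$ for large $|j|$, that both families are invariant under $\mathbb Z^n$, and that both equal $[I]$ outside finitely many $\sigma$-orbits. We claim that $\Lambda_H^+=\Lambda_H^-$ for every $H$.

Suppose this fails at $H$. The $\mathbb Z^n$-orbit of $H$ then consists of finitely many $\sigma$-orbits, so the stabilizer of $H$ has rank $n-1$. The stabilizer multiplies the equation of $H$ by constants. Hence it is orthogonal to the differences of the exponents in that equation. So $H$ is given by $x^\ell=c$ with $\ell_1\ne0$, and its stabilizer is $\ell^\perp$.

The stabilizer fixes $\Lambda_H^+$ and $\Lambda_H^-$, and hence the first edge of the path between them. After a change of basis, the $A_u$ with $u\in\ell^\perp$ are therefore regular and invertible along $H$, and their restrictions to $H$ are upper triangular.

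Let $u$ run through a basis of $\ell^\perp$. For almost all $\zeta$ these properties persist at $q=\zeta$, and they pass to $\Psi_u$ by (2.2). So $\tau_u^2-4$ restricts to a square on the coset $x^\ell=c(\zeta)$.

Since $X_v=\pm1$, at least one of these $X_u$ is not constant. By (5.1) and (2.5), the corresponding $\tau_u^2-4$ is a function on $(\mathbb C^*)^{n-1}$ having odd order along some divisor. The coset is a finite unramified cover of this torus, so the restriction is not a square. This proves the claim.

The common value $\Lambda_H$ equals $[I]$ far out at both ends of every $\sigma$-orbit, and hence at almost all places.

### 5.2 The places $0$ and $\infty$.

For a frame $[P]$ at $t=0$, represent $\sigma(P)A_{2v}P^{-1}$ by a matrix $M(t)$ that is regular and nonzero at $t=0$. Choose $P$ to minimize the order $e$ of $\det M$. Since $A_{2v}=\sigma_v(A_v)A_v$, the number $e$ is even. Suppose $e\ge2$, so that $M(0)$ has rank one.

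If $\operatorname{tr}M(0)\ne0$, then for almost all $\zeta$ the product $M(\zeta^{2m-2}t)\cdots M(t)$ has nonzero trace and zero determinant at $t=0$. This contradicts $X_{2v}=1$.

If $\operatorname{tr}M(0)=0$, we may assume that $M(0)=\begin{pmatrix}0&1\\0&0\end{pmatrix}$. Then $t^2$ divides $M_{21}$. After the further change of basis $\operatorname{diag}(t,1)$, every entry is divisible by $t$. Removing this factor lowers $e$ by two, contrary to minimality.

Hence $e=0$, and $2v$ fixes a frame $\Lambda_0$. In the same way it fixes a frame $\Lambda_\infty$.

### 5.3 Rational solutions of the Riccati equation.

The frames $\Lambda_H$ define, up to twist, a vector bundle of rank two on the projective line over $L$. Every such bundle is a sum of line bundles [10]. After a change of basis we may therefore assume that $\Lambda_H=[I]$ at all finite places and $\Lambda_\infty=[\operatorname{diag}(1,t^j)]$ with $j\ge0$.

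Invariance at the finite places shows that $A_{2v}$ is represented by a matrix in $GL_2(L[t])$. Invariance at $\infty$ shows that this matrix is triangular if $j>0$, and independent of $t$ if $j=0$.

Let $\overline L$ be an algebraic closure of $L$. For $w=v$ or $w=2v$, let $I_w$ be the set of solutions $z\in\mathbb P^1(\overline L(t))$ of
$$\sigma_wz=A_w\,z, \tag{5.2}$$
where $A_w$ acts as a linear fractional map. By what we have just shown, $I_{2v}$ is not empty.

*The set $I_w$ cannot have exactly one or two elements.* Suppose it does. If $\tilde\sigma$ is any extension of $\sigma_u$ to $\overline L(t)$, then $z\mapsto A_u^{-1}\tilde\sigma z$ permutes $I_w$, by (2.1). So the elements of $I_w$ generate a field $K(\sqrt D)$ stable under every $\tilde\sigma$. The divisors of the torus along which $D$ has odd order form a finite set stable under $\mathbb Z^n$. Such a set is empty, and so $I_w$ is defined over $k(\sqrt{x_1},\dots,\sqrt{x_n})$.

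The permutations above have order at most two. Hence $A_{2mu}z=\tilde\sigma^{2m}z$ for $z\in I_w$. At $q=\zeta$ this provides an eigenline of $\Psi_{2u}$ that is rational in the $\sqrt{x_j}$. Then every $X_u^2$ is rational in the $\sqrt{x_j}$. But some $X_u^2$ generates $F$, which is a contradiction.

So $I_{2v}$ has three distinct elements. Moving them to $0,1,\infty$ by a change of basis over $\overline L(t)$ makes $A_{2v}=I$. By (2.1), $A_v$ is then independent of $t$, and so it has a fixed point. Thus $I_v$ is not empty, and it too has three distinct elements.

It follows that $I_v=P(t)\,\mathbb P^1(\overline L)$ for some $P\in PGL_2(\overline L(t))$. Evaluation at a general $t_0\in\mathbb C$ is a bijection $I_v\to\mathbb P^1(\overline L)$ that commutes with $\operatorname{Gal}(\overline L/L)$. The three solutions with values $0,1,\infty$ at $t_0$ are therefore defined over $K$. Using them, we obtain $A_v=I$ by a change of basis over $K$.

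Now (2.1) shows that $A_u$ is independent of $u_1$ and of $x_1$. The resulting system in $n-1$ variables is again branched. By induction on $n$ we arrive at

**Theorem 3.** *A branched contiguous system has at most seven essential parameters.*

## 6. The very-well-poised ${}_{10}\phi_9$ system.

We construct this system directly, in the manner of Aomoto's $q$-analogue of de Rham cohomology [1]. Let $x_1\cdots x_8=q$, so that seven of the $x_j$ are free, and let $u\in\mathbb Z^8$ have sum zero. Put
$$y=z+z^{-1},\qquad p(z)=z^{-4}\prod_{j=1}^8(1-x_jz),\qquad \nabla g(z)=\frac{p(z)g(z)-p(1/z)g(1/z)}{z-1/z}.$$

Let $\mathcal R$ be the space of rational functions of $y$ that are $O(y)$ at infinity and have no finite poles except simple ones at $z=x_jq^{-i}$, $i\ge1$. Let $\mathcal G$ be the span of the functions
$$g_{j,i}(z)=\frac1{(1-x_jq^{1-i}z)(1-x_jq^{-i}/z)},\qquad i\ge1.$$
These satisfy $g(z)=g(1/qz)$. Because $x_1\cdots x_8=q$, the leading terms of $\nabla g_{j,i}$ at infinity cancel, and $\nabla g_{j,i}\in\mathcal R$. This function has a pole at $z=x_jq^{-i}$. Its only other possible finite pole in $y$ is at $z=x_jq^{1-i}$, and that one is absent if $i=1$. Hence
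$$\mathcal R=K\oplus Ky\oplus\nabla\mathcal G. \tag{6.1}$$

With the usual $q$-shifted factorials, put
$$\varphi_u=\prod_j(x_jz,\,x_j/z)_{u_j},\qquad \psi_u=\prod_j(qx_jz,\,x_j/z)_{u_j}.$$
Multiplication by $\varphi_u$ maps $\sigma_u\mathcal R$ into $\mathcal R$, and multiplication by $\psi_u$ maps $\sigma_u\mathcal G$ into $\mathcal G$. Also $\varphi_u\,\sigma_u(p)=p\,\psi_u$. So $\varphi_u$ maps $\sigma_u(\nabla\mathcal G)$ into $\nabla\mathcal G$. By (6.1) there are unique matrices $A_u$ with
$$\varphi_u\binom1y\equiv A_u\binom1y\pmod{\nabla\mathcal G}. \tag{6.2}$$
Since $\varphi_{u+v}=\varphi_v\,\sigma_v(\varphi_u)$ and $A_0=I$, they satisfy (2.1) and are invertible.

The sums
$$J(f)=\sum_i\rho_i\,(z_i-z_i^{-1})f(z_i),\qquad z_i=q^iz_0,\qquad \frac{\rho_{i+1}}{\rho_i}=\frac{p(z_i)}{p(1/z_{i+1})}, \tag{6.3}$$
telescope when $f=\nabla g$. For $z_0=x_1$ and $f=(1-x_8z)(1-x_8/z)$, the sum over $i\ge0$ is a multiple of the balanced very-well-poised series
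$${}_{10}W_9(x_1^2;\,x_1x_2,\dots,x_1x_7,\,qx_1x_8;\,q).$$
Thus (6.2) is a matrix form of the ${}_{10}\phi_9$ contiguous relations of [9, Section 2]. The proof below uses only the definition (6.2).

Now let $q=\zeta$ have order $m$. For almost all $\zeta$ the identities (6.2) specialize for the generators of the lattice, and hence for all $u$. Put
$$\xi_j=x_j^m,\qquad s_j=\xi_j+\xi_j^{-1},\qquad \Pi(\eta)=\eta^{-4}\prod_j(1-\xi_j\eta).$$
The weights $\rho_i$ have period $m$ exactly when $\eta=z_0^m$ satisfies $\Pi(\eta)=\Pi(1/\eta)$. Let $E_i$ be the elementary symmetric functions of the $\xi_j$, so that $E_8=1$. With $Y=\eta+\eta^{-1}$ we find
$$Q(Y):=\frac{\Pi(\eta)-\Pi(1/\eta)}{\eta-1/\eta}=(E_1-E_7)(Y^2-1)-(E_2-E_6)Y+E_3-E_5, \tag{6.4}$$
and
$$Q(s_j)=-\xi_j^{-3}\prod_{l\ne j}(1-\xi_j\xi_l). \tag{6.5}$$

The discriminant of $Q$ is an irreducible quadratic form in $E_1,\dots,E_7$. The map $x\mapsto(E_1,\dots,E_7)$ is finite and surjective. It is unramified over the origin, where the $\xi_j$ are distinct. So the discriminant has a simple zero along some divisor in $T$, and the roots $Y_\pm$ of $Q$ are not rational in the $\sqrt{x_j}$.

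Choose $z_0$ corresponding to $Y_\pm$, and sum (6.3) over one period. The poles of the functions in (6.2) have $z^m=\xi_j^{\pm1}$, so they avoid the points $z_i$. The sum $J$ therefore annihilates the terms $\nabla g$. On the points $z_i$, the function $\varphi_{mu}$ has the constant value
$$\lambda_u^\pm=\prod_j\big(\xi_j(s_j-Y_\pm)\big)^{u_j}.$$
Hence $\Psi_u$ multiplies the column $(J(1),J(y))^{\mathsf T}$ by $\lambda^\pm_u$.

This column is not zero. Otherwise (6.2) would give $J(\varphi_w)=0$ for $w=a(e_1-e_2)$, $0\le a<m$. Each of these $m$ functions after the first has a pole that the earlier ones lack. So they span all polynomials in $y$ of degree less than $m$, divided by a common denominator. Since the $m$ values $y(z_i)$ are distinct, every weight in $J$ would vanish, which is false.

The two eigenvalues are distinct for $u=e_1-e_2$, so the two columns are independent. We conclude that
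$$X_u=\prod_{j=1}^8\Big(\frac{s_j-Y_+}{s_j-Y_-}\Big)^{u_j}. \tag{6.6}$$

On the coset $x_ix_j=1$, the quadratic $Q$ is the product of $Y-s_i$ and a linear polynomial depending only on the other six $\xi_l$. So exactly one root equals $s_i=s_j$ there. By (6.5) and (6.6), $X_u$ has order $\pm(u_i+u_j)$ over this coset. Thus $X_u$ is nonconstant for every $u\ne0$, and it generates $\mathbb C(x)(Y_+)$.

A system with fewer than seven essential parameters would have $X_u=1$ for some $u\ne0$ and almost all $\zeta$. We have therefore proved

**Theorem 4.** *The system* (6.2) *is branched and has exactly seven essential parameters. The bound in Theorem 3 is best possible.*

## 7. Special and limiting cases.

By a *recurrence* we mean an element $M(t;w)$ of $PGL_2(k(t,w))$. Here $t$ stands for $q^N$, and $w=(w_1,w_2,\dots)$ is a finite list of auxiliary variables. A contiguous system gives the recurrences $A_u(w_1t^{u_1},\dots,w_nt^{u_n})$. A *special or limiting case* of the system is any recurrence obtained from one of these by finitely many of the following steps:

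1. a change of basis $M\to P(qt;w)\,M\,P(t;w)^{-1}$;
2. a substitution of algebraically independent rational functions for the $w_j$, or a rescaling $t\to c(w)t$;
3. setting $w_1=0$, provided some representative of $M$ is regular and invertible there.

These steps include renormalizing, fixing a parameter and sending a parameter to infinity.

**Corollary.** *Suppose that a contiguous system has the Rogers–Ramanujan recurrence*
$$P_{N+1}=P_N+q^NP_{N-1} \tag{7.1}$$
*as a special or limiting case. Then the system is branched, and so it has at most seven essential parameters.*

*Proof.* For a recurrence $M$, define $\tau$ as in (2.3) from the product $M(\zeta^{m-1}t)\cdots M(t)$ at $q=\zeta$. Suppose the system is not branched. Then each of its recurrences satisfies, for almost all $\zeta$,
$$\tau^2-4=t^j\,g(w)\,h(t,w)^2, \tag{7.2}$$
with $j$ an integer and $g,h$ rational, possibly zero.

Steps 1 and 2 preserve this property. In step 3 the left side is regular at $w_1=0$. Extracting the powers of $w_1$ from $g$ and $h$ shows that its value there is zero or again of the form (7.2).

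For (7.1) we have $M=\begin{pmatrix}1&t\\1&0\end{pmatrix}$. The trace of the product is a polynomial in $t$ of degree less than $m$, invariant under $t\to\zeta t$. So it equals its value at $t=0$, which is $1$. The determinant is $-t^m$. Hence
$$\tau^2-4=(1+4t^m)/t^{2m},$$
which is not of the form (7.2). ∎

Equation (7.1) is the case $z=\delta=1$ of [8, (6.39)]. That recurrence is reached in [8] from the associated continuous dual $q$-Hahn recurrence, through the associated Al-Salam–Chihara and continuous $q$-Hermite cases. The associated continuous dual $q$-Hahn recurrence is a limit of the associated Askey–Wilson recurrence [8, Section 7], and the latter is a limit of the ${}_{10}\phi_9$ recurrence [14]. The Corollary therefore applies, with no further hypothesis, to every contiguous system extending any one of these. In this sense Masson's continued fraction is the last: no extension of it by rational three-term contiguous relations has an eighth parameter.

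*Note 1.* Theorem 3 needs some hypothesis. The diagonal system $A_u=\operatorname{diag}\big(\prod_j(x_j)_{u_j},\,1\big)$ has $n$ essential parameters, but it consists of two-term relations. We have not determined whether the branching condition can be replaced by irreducibility under every sublattice of finite index and every finite cover of the torus.

*Note 2.* We do not claim that (6.2) is the only branched system with seven essential parameters. Relations with additive shifts or elliptic coefficients are not treated here.
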